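\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\CVC}{\textsc{Capacitated Vertex Cover}}
\newcommand{\VS}{\textsc{Vector Selection}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vi}{\mathrm{vi}}
\DeclareMathOperator{\capacity}{cap}
\DeclareMathOperator{\cost}{cost}

\title{Parameterized Capacitated Vertex Cover after the ETH}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Capacitated Vertex Cover, Clique, Set Cover, lower bounds}

\begin{document}
\maketitle

\begin{abstract}
\CVC\ asks whether $k$ vertices of a graph can cover all its edges when each
vertex may be charged with only a prescribed number of them. The fastest known
algorithm takes time $k^k n^{\bO(1)}$, and Lampis and Vasilakis proved that
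time $k^{o(k)}n^{\bO(1)}$ would contradict the ETH. This leaves the constant in
the exponent open. Moreover, the ETH has since been announced to be false. We
address both points.
\begin{enumerate}
\item We exclude time $k^{o(k)}n^{\bO(1)}$ under the $k\times k$ Clique
Hypothesis, which follows from the ETH and is not known to be affected by its
refutation. The reduction also works for dense constraint satisfaction problems
of any fixed arity. It uses the lines of affine planes in place of detecting
families.
\item We give a deterministic algorithm running in time
$2^{\bO(k)}k^{k/2}n^{\bO(1)}$.
\item We show that the constant $1/2$ is optimal under the Log-Set Cover
Conjecture. In fact, time $k^{(1/2-\varepsilon)k}n^{\bO(1)}$ would solve
\textsc{Set Cover} with $N$ elements and up to $2^{N^{\varepsilon/100}}$
arbitrary sets in time $\bO(2^{(1-\varepsilon)N})$.
\end{enumerate}
For the parameter vertex integrity we exclude time $\vi^{o(\vi)}n^{\bO(1)}$,
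with effective little-$o$, assuming only $\mathrm{FPT}\ne\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \CVC\ (CVC) is a graph $G$ on $n$ vertices, a capacity
$\capacity(v)\in\N$ for each vertex, and a budget $k$. We must assign every edge
to one of its endpoints so that each vertex $v$ receives at most $\capacity(v)$
edges and at most $k$ vertices receive any.

Guo, Niedermeier, and Wernicke~\cite{GNW} showed that CVC is fixed-parameter
tractable in $k$. Dom, Lokshtanov, Saurabh, and Villanger~\cite{DLSV} brought the
dependence down to $k^{\bO(k)}$, and van Rooij and van Rooij~\cite{RR} to $k^k$.
Their dynamic programs keep up to $k$ counters with about $k$ values each.
Lampis and Vasilakis~\cite{LV} recently showed that a bound of this shape is
necessary: under the Exponential Time Hypothesis (ETH), no algorithm runs in
time $k^{o(k)}n^{\bO(1)}$.

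In October 2026, two preprints announced subexponential algorithms for
3-SAT~\cite{Claude,OpenAI}. If they are correct, this lower bound is vacuous,
and uncapacitated \textsc{Vertex Cover} is even solvable in time
$2^{o(k)}n^{\bO(1)}$ (see~\cite{KPSXZ}). For lower bounds of the form
$k^{o(k)}$, Szeider~\cite{Szeider} has proposed the $k\times k$ Clique
Hypothesis as a replacement. The ETH implies it~\cite{LMS}, and the announced
algorithms are not known to refute it; see the discussion in~\cite{Molter}.

Lower bounds that were proved by way of $k\times k$ \textsc{Clique} survive at
once, but the bound for CVC was not proved this way. Its proof starts from a
formula with $\bO(k\log k)$ clauses and checks them with $\bO(k)$ counters by
means of detecting families. This compression gains a logarithmic factor. A
clique on $k$ vertices, however, is subject to $\Theta(k^2)$ constraints.

\subparagraph{Main Results.} We study two questions.
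\begin{enumerate}
\item Does the $k^{o(k)}$ lower bound hold without the ETH?
\item What is the smallest $c$ for which CVC is solvable in time
$k^{(c+o(1))k}n^{\bO(1)}$?
\end{enumerate}

For the first question, \cref{thm:lb} shows that a $k^{o(k)}n^{\bO(1)}$
algorithm would refute the $k\times k$ Clique Hypothesis, as well as its weaker
analogue for constraints of any fixed arity. In particular, this implies the
theorem of~\cite{LV}. The same reduction excludes time $2^{\bO(k)}n^{\bO(1)}$
under the weaker assumption that cliques of size $g$ in $m$-vertex graphs cannot
be found in time $f(g)m^{\bO(g/\log g)}$.

The difficulty is that a selected vertex relieves each neighbor of at most one
edge. It therefore contributes a $0/1$ vector to the counters, whereas checking
many constraints with few counters calls for vectors with large entries. We
simulate large entries by viewing the counters as points of an affine plane. The
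sum of the incidence vectors of $a$ lines through a point $p$ equals $a$ at $p$
and is at most $1$ everywhere else. Thus, adding $a$ to one counter is the same
as subtracting a $0/1$ vector, up to a sum of lines. The lines we use are far
fewer than the points, so we can afford to guess how often each is used in total.

For the second question, only $c\le1$ was known. In \cref{thm:algo} we give an
algorithm running in time $2^{\bO(k)}k^{k/2}n^{\bO(1)}$. It considers the parts
of a solution in an order that keeps the counters, on average, within
$\sqrt k$ of a known trajectory. An affine plane with $k$ points has about
$\sqrt k$ lines through each point, so our gadget can make use of almost the
whole of this range. This leads to \cref{thm:tight}: any $c<1/2$ would break the
$2^N$ barrier for \textsc{Set Cover} on $N$ elements, with no restriction on the
sizes of the sets and with subexponentially many of them. Hence $c=1/2$ under the
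Log-Set Cover Conjecture of Krauthgamer and Trabelsi~\cite{KT}.

The last assumption deserves a comment. The original Set Cover
Conjecture~\cite{CDL}, about sets of constant size, has also been announced to
be false~\cite{CMZa,KKN}; the algorithm of~\cite{KKN} is subexponential for sets
of size up to roughly $\sqrt{\log N}$. To our knowledge the logarithmic version
is open, and \cref{thm:tight} needs less than that version. None of our proofs
relies on any of the announced refutations.

\subparagraph{Further Results.} Ideally, the first lower bound would rest on
$\mathrm{FPT}\ne\mathrm{W}[1]$ alone. We do not achieve this for the parameter
$k$, and we describe an obstacle in \cref{sec:conclusion}. We do achieve it for
vertex integrity (\cref{thm:vi}), where the only superexponential bound under a
standard hypothesis was the one inherited from~\cite{LV}.

Our reductions also apply to integer programs $Ax=b$, $x\ge0$ with a $0/1$
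matrix of $p$ rows (\cref{rem:ilp}). They give a $p^{o(p)}$ lower bound, proved
under the ETH by Knop, Pilipczuk, and Wrochna~\cite{KPW}, from the $k\times k$
Clique Hypothesis. Under the Log-Set Cover Conjecture they match the
$p^{(1/2+o(1))p}$ feasibility algorithm of Jansen and Rohwedder~\cite{JR}.

\subparagraph{Related Work.} Molter~\cite{Molter} recovers a number of former
ETH lower bounds under $\mathrm{FPT}\ne\mathrm{W}[1]$, and \cref{thm:vi} uses
the running-time transfer described there. For integer programs with $p$ rows,
the bound recorded in~\cite{Molter} is $2^{o(p)}$. Detecting families go back to
Lindstr\"om~\cite{Lin}; their use in lower bounds is due to Bonamy et
al.~\cite{BKPSW}.

Several of our ingredients come from earlier work. The graph in
\cref{lem:graph} combines the choice gadgets, counting vertices, and attachment
paths of~\cite{LV}. Lines through a common point serve as disjoint recovery sets
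in coding theory, for example in the codes of Fazeli, Vardy, and
Yaakobi~\cite{FVY}. This suggested \cref{lem:lines}, which also uses hashing
modulo small primes~\cite{FKS}. Testing equality through sums of squares is
Behrend's idea, used for \textsc{Clique} by Abboud, Lewi, and
Williams~\cite{ALW}. The binary encoding of set partitions in \cref{thm:tight}
follows Cygan et al.~\cite{CDL}. Finally, our algorithm follows Eisenbrand and
Weismantel~\cite{EW} and Jansen and Rohwedder~\cite{JR} in confining partial
sums to a neighborhood of a line segment.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, logarithms are binary, and algorithms are deterministic. The
set $\N$ contains $0$. We write $[a,b]$ for the integers from $a$ to $b$, and
$[b]$ for $[1,b]$. The \emph{vertex integrity} $\vi(G)$ is the minimum, over
$U\subseteq V(G)$, of $|U|$ plus the largest order of a component of $G-U$.

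We orient each edge towards the endpoint it is assigned to. A \emph{solution} of
CVC is thus a set $S$ of at most $k$ \emph{selected} vertices, with an
orientation whose heads all lie in $S$ and whose in-degrees respect the
capacities. The latter means that every vertex $v$ has out-degree at least
$\deg(v)-\capacity(v)$.

\subparagraph{Constraint satisfaction.} An instance of \emph{$r$-CSP} has
$g\ge r$ variables over a domain of size $m\ge2$. For every set $R$ of $r$
variables it has a table $\Gamma_R$ of allowed assignments to $R$. We ask for an
assignment allowed by all tables. For $r=2$ this is \textsc{Multicolored Clique}
with $g$ classes of size $m$, and for $r=2$ and $g=m=k$ it is $k\times k$
\textsc{Clique}. The \emph{$k\times k$ Clique Hypothesis}~\cite{Szeider,Molter}
says that the latter problem has no $2^{o(k\log k)}$-time algorithm.

\subparagraph{Set Cover.} Given a family $\mathcal F$ of subsets of $[N]$ and an
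integer $\kappa$, \textsc{Set Cover} asks whether at most $\kappa$ of the sets
cover $[N]$. The \emph{Log-Set Cover Conjecture}~\cite{KT} says that for each
$\varepsilon>0$ there is a $C$ such that instances with sets of size at most
$C\log N$ cannot be solved in time
$2^{(1-\varepsilon)N}(N+|\mathcal F|)^{\bO(1)}$. These instances have only
$2^{\bO(\log^2N)}$ sets.

\subparagraph{Color coding.} We use the perfect hash families of Naor, Schulman,
and Srinivasan.

\begin{proposition}[\cite{NSS}]\label{prop:hash}
For $1\le j\le n$, one can construct in time $2^{\bO(j)}n^{\bO(1)}$ a family of
maps $[n]\to[j]$ such that every set of at most $j$ elements is mapped
injectively by one of them.
\end{proposition}

\section{From Vectors to Capacities}\label{sec:vectors}

All our lower bounds pass through the following problem.

\begin{definition}
An instance of \VS\ consists of lists $L_1,\ldots,L_t\subseteq\N^d\times\N$ and a
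target $(b,\omega^*)\in\N^d\times\N$. The question is whether one can choose a
pair $(v,\omega)$ from each list so that the chosen pairs sum to the target.
\end{definition}

We call $\omega$ the \emph{checksum} of $v$. An instance is \emph{plain} if
$\omega^*$ and all checksums are zero, in which case we omit them. A plain
instance is \emph{balanced} if there are $w_1,\ldots,w_t$ with
$\sum_iw_i=\|b\|_1$ such that $\|v\|_1=w_i$ for all $v\in L_i$. In a balanced
instance, a choice whose sum is at least $b$ in every coordinate has sum
exactly $b$.

We first turn balanced instances into graphs. The budget is small only when all
entries are $0$ or $1$; larger entries will be needed in \cref{sec:vi}.

\begin{lemma}\label{lem:graph}
Given a balanced instance with entries in $[0,B]$, where $B\ge1$, and with
$M=\sum_i|L_i|$, one can construct in time polynomial in $B$ and the input size
an equivalent instance of CVC with
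\[
 k=d+2t+(B-1)M \qquad\text{and}\qquad \vi(G)\le d+t+2B-1.
\]
\end{lemma}

\begin{proof}
\proofsubparagraph{Construction.}
Create \emph{counters} $a_1,\ldots,a_d$ and \emph{selectors} $s_1,\ldots,s_t$,
and give each of them a pendant leaf of capacity $0$. For every $i\in[t]$ and
$v\in L_i$ create a path $P_{i,v}$ on $2B-1$ vertices. Its vertices at odd
positions are its \emph{ports} $p_1,\ldots,p_B$. Join $p_1$ to $s_i$, and join
$p_j$ to $a_c$ whenever $v_c\ge j$. Thus $a_c$ has exactly $v_c$ neighbors on
$P_{i,v}$.

Path vertices have capacity equal to their degree. Set
$\capacity(s_i)=\deg(s_i)-1$ and $\capacity(a_c)=\deg(a_c)-b_c$. If the latter
is negative, then $b_c$ cannot be reached, and we output a trivial No instance
instead. Deleting the counters and selectors leaves only paths and isolated
leaves, which gives the bound on $\vi(G)$.

\proofsubparagraph{Completeness.}
Let $v^i\in L_i$ sum to $b$. Select all counters and selectors, the $B$ ports of
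each $P_{i,v^i}$, and the $B-1$ non-ports of every other path. These are $k$
vertices. Each path edge has exactly one selected endpoint. Orient every edge at
a selected path vertex towards that vertex, and every remaining edge towards its
counter or selector. Then $s_i$ has out-degree $1$ and $a_c$ has out-degree
$\sum_iv^i_c=b_c$, so all capacities are respected.

\proofsubparagraph{Soundness.}
In any solution, the leaves force all counters and selectors to be selected.
Deleting any one port from a path leaves a graph with a perfect matching of
$B-1$ edges. Hence each path contains at least $B-1$ selected vertices, and at
least $B$ if one of its ports is selected. Call the path \emph{active} in the
latter case. The budget permits at most $t$ active paths.

Each selector has an outgoing edge, which must end in a port. So there is
exactly one active path $P_{i,v^i}$ for each $i$. The counter $a_c$ has at least
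$b_c$ outgoing edges, all ending on active paths. Therefore $\sum_iv^i\ge b$,
and equality follows because the instance is balanced.
\end{proof}

We now show how to remove large entries.

\begin{definition}
A matrix $H\in\{0,1\}^{d\times E}$ \emph{supports} a vector $v\in\N^d$ if there
is a \emph{witness} $y\in\{0,1\}^E$ with $Hy-v\in\{0,1\}^d$.
\end{definition}

The concatenation $[H_1\mid H_2]$ supports every vector that $H_1$ or $H_2$
supports. The next lemma shows that a supporting matrix reduces \VS\ to CVC, at
a price that depends on its number of columns.

\begin{lemma}\label{lem:compress}
Suppose we are given an instance of \VS\ whose listed checksums are below
$2^\lambda$, a matrix $H\in\{0,1\}^{d\times E}$ that supports all listed vectors,
and a witness for each of them. Let
\[
 k=d+E+\lambda+2t \qquad\text{and}\qquad Q=(t+1)^{E+\lambda}(k+1)^t .
\]
In time $Q$ times a polynomial in $k$ and the input size, one can construct at
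most $Q$ instances of CVC with budget $k$ and of polynomial size, such that the
input is a Yes instance if and only if one of them is.
\end{lemma}

\begin{proof}
Put $d'=d+E+\lambda$. Replace each listed pair $(v,\omega)$, with witness $y$, by
\[
 \widehat v=\bigl(Hy-v,\ y,\ \mathrm{bin}(\omega)\bigr)\in\{0,1\}^{d'},
\]
where $\mathrm{bin}(\omega)$ lists the $\lambda$ binary digits of $\omega$.
Consider a choice of one pair $(v^i,\omega^i)$ from each list. Let
$s\in[0,t]^E$ be the sum of the witnesses and $u\in[0,t]^\lambda$ the sum of the
digit vectors. Then
\begin{equation}\label{eq:sum}
 \sum_i\widehat v^{\,i}=\Bigl(Hs-\sum_iv^i,\ s,\ u\Bigr)
 \qquad\text{and}\qquad
 \sum_i\omega^i=\sum_{j=0}^{\lambda-1}2^ju_j .
\end{equation}

Enumerate all $s\in[0,t]^E$, $u\in[0,t]^\lambda$, and $w\in[0,d']^t$. There are
at most $Q$ triples. Put $b'=(Hs-b,s,u)$, and keep the triple if
$\sum_j2^ju_j=\omega^*$, $b'\ge0$, and $\sum_iw_i=\|b'\|_1$. For each triple we
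keep, form the balanced instance with target $b'$ whose $i$-th list consists of
the vectors $\widehat v$ from $L_i$ with exactly $w_i$ ones.

A solution of the input solves the instance given by its own values of $s$, $u$,
and $w$. Conversely, by \eqref{eq:sum}, a solution of any of the new instances
has $\sum_iv^i=b$ and $\sum_i\omega^i=\omega^*$. It remains to apply
\cref{lem:graph} with $B=1$, which gives budget $d'+2t=k$.
\end{proof}

For this to be useful we need $E$ to be much smaller than $d$. Affine planes
provide such matrices for sparse vectors.

\begin{lemma}\label{lem:lines}
Let $z\ge2$, $\sigma\ge1$, and $1\le B\le\sqrt z$ be integers, and let $[d]$ be
partitioned into $h$ \emph{bands} of at most $z$ coordinates each. There is a
matrix $H\in\{0,1\}^{d\times E}$ with
\[
 E=\bO\bigl(hB\sqrt z\,\sigma^6\log^3z\bigr)
\]
that supports every $v\in[0,B]^d$ having at most $\sigma$ nonzero entries in
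each band. The matrix, and a witness for any such $v$, can be computed in time
polynomial in $d$, $z$, and $\sigma$.
\end{lemma}

\begin{proof}
It suffices to treat one band, since a block-diagonal matrix then handles all of
them. Name its coordinates by distinct integers in $[0,z-1]$.

\proofsubparagraph{Construction.}
Choose a prime $q$ with $\sqrt z\le q=\bO(\sqrt z)$ and an injection $\pi$ from
the coordinates to $\mathbb F_q^2$. For $\alpha,\gamma\in\mathbb F_q$ let
$\ell_{\alpha,\gamma}=\{(x,\alpha x+\gamma):x\in\mathbb F_q\}$ be the line of
slope $\alpha$ and intercept $\gamma$. Put $J=\lceil\sigma^2\log z\rceil$.

The matrix has a column for each tuple $(\mu,\rho,\alpha,\gamma)$, where $\mu$
is one of the first $J$ primes, $\rho\in[0,\mu-1]$, $\alpha\in[0,B-1]$, and
$\gamma\in\mathbb F_q$. This column is the incidence vector of
\[
 \{p:\ p\equiv\rho\ (\mathrm{mod}\ \mu)\ \text{ and }\ \pi(p)\in\ell_{\alpha,\gamma}\}.
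\]
The $J$-th prime is $\bO(J^2)$, so there are $\bO(J^3Bq)$ columns, as claimed.

\proofsubparagraph{Witnesses.}
Let $X$ be the set of nonzero coordinates of $v$. The product of the absolute
differences of all pairs in $X$ is at most $z^{\sigma^2/2}$, so it has fewer than
$J$ prime divisors. Hence, for some $\mu$ among the first $J$ primes, the
elements of $X$ are distinct modulo $\mu$.

For each $p\in X$ and each $\alpha\in[0,v_p-1]$, take the column
$(\mu,p\bmod\mu,\alpha,\gamma)$ for which $\ell_{\alpha,\gamma}$ contains
$\pi(p)$. Let $y$ be the incidence vector of the columns taken. Columns taken for
different elements of $X$ are different and have disjoint supports, because they
belong to different residues. The $v_p$ columns taken for $p$ all contain $p$.
Since $B\le q$, their slopes are distinct in $\mathbb F_q$, so no two of them
share another coordinate. Thus $Hy-v$ is $0$ on $X$ and is $0$ or $1$ elsewhere.
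\end{proof}

\section{Natural Parameter}\label{sec:natural}

We now reduce dense constraint satisfaction to CVC. An assignment to $g$
variables over a domain of size $m$ has $g\log m$ bits. The point of the
reduction is that it stores $\Omega(\log g)$ of these bits in each counter,
although every variable occurs in $\binom{g-1}{r-1}$ constraints. Hidden
constants in this section may depend on $r$.

\begin{theorem}\label{thm:reduction}
Fix $r\ge2$. Given an $r$-CSP instance with $g$ variables and domain size $m$,
one can construct instances of CVC of size $(m+k)^{\bO(1)}$ with a common budget
$k$, where
\[
 g\le k=\bO\Bigl(\frac{g\log m}{\log g}+g^{2r+2}\Bigr),
\]
such that the input is satisfiable if and only if one of them is a Yes instance.
The construction takes total time $2^{\bO(k)}k^{\bO(g^{2r+2})}m^{\bO(1)}$.
\end{theorem}

\begin{proof}
Set
\[
 B=\lfloor g^{1/4}\rfloor,\qquad
 h=\Bigl\lceil\frac{\log m}{\log(B+1)}\Bigr\rceil,\qquad
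 d=gh,\qquad T=\binom{g-1}{r-1},\qquad z=g^{2r+2}.
\]
Then $g\le d\le g+4g\log m/\log g$. Identify the domain values with distinct
strings in $[0,B]^h$. We build an instance of \VS\ with a coordinate $(i,a)$ for
each variable $i\in[g]$ and position $a\in[h]$.

\proofsubparagraph{Constraint lists.}
There is one list for each set $R$ of $r$ variables. For each assignment
$(x_i)_{i\in R}\in\Gamma_R$, it contains the vector $v$ whose entry at $(i,a)$ is
the $a$-th digit of $x_i$ if $i\in R$, and is $0$ otherwise. The checksum of $v$
is $\|v\|_2^2$.

\proofsubparagraph{Reference lists.}
Number the coordinates from $0$ to $d-1$ in any order, and let
$C_0,\ldots,C_{z-1}$ be their residue classes modulo $z$. There is one list for
each class $C_\rho$. For every map $\xi\colon C_\rho\to[0,B]$, it contains the
vector with entry $T(B-\xi_p)$ at each $p\in C_\rho$ and $0$ elsewhere. Its
checksum is $T\sum_{p\in C_\rho}(B^2-\xi_p^2)$. An empty class gives a list
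containing only the zero pair.

The target has $b_p=TB$ for all $p$, and $\omega^*=TdB^2$.

\begin{claim}
This instance has a solution if and only if the CSP is satisfiable.
\end{claim}

\begin{claimproof}
Consider a choice from all lists. For each coordinate $p=(i,a)$, the reference
lists determine a digit $\xi_p$, and the $T$ constraints containing $i$ determine
digits $\gamma_{p,1},\ldots,\gamma_{p,T}$. The choice is a solution exactly when
\begin{equation}\label{eq:moments}
 \sum_j\gamma_{p,j}=T\xi_p\quad\text{for all }p,
 \qquad\text{and}\qquad
 \sum_p\sum_j\gamma_{p,j}^2=T\sum_p\xi_p^2 .
\end{equation}
A satisfying assignment gives a choice with $\gamma_{p,j}=\xi_p$ throughout, so
\eqref{eq:moments} holds. Conversely, \eqref{eq:moments} implies
\[
 \sum_p\sum_j(\gamma_{p,j}-\xi_p)^2
 =T\sum_p\xi_p^2-2T\sum_p\xi_p^2+T\sum_p\xi_p^2=0 .
\]
Hence all constraints containing a variable give it the same value, and these
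values satisfy the CSP.
\end{claimproof}

\proofsubparagraph{The supporting matrix.}
We apply \cref{lem:lines} twice. For the constraint lists, take the $h$ bands
$\{(i,a):i\in[g]\}$, each of size $g$. Every vector has at most $r$ nonzero
entries per band, and these are at most $B\le\sqrt g$. We obtain a matrix $H_1$
with $\bO(hg^{3/4}\log^3g)=\bO(dg^{-1/4}\log^3g)$ columns.

For the reference lists, take $\lceil d/z\rceil$ bands of at most $z$
consecutive coordinates. Every vector has at most one nonzero entry per band, and
its entries are at most $TB\le g^r\le\sqrt z$. We obtain a matrix $H_2$ with
$\bO(\lceil d/z\rceil g^{2r+1}\log^3g)=\bO((d+z)g^{-1}\log^3g)$ columns. Thus
$[H_1\mid H_2]$ supports all listed vectors and has
\[
 E=\bO\bigl((d+z)g^{-1/4}\log^3g\bigr)
\]
columns.

\proofsubparagraph{Budget and running time.}
The number $t$ of lists satisfies $z\le t\le2z$. A constraint list has at most
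$m^r$ entries, and a reference list has at most $(B+1)^h\le m(B+1)$. Checksums
are at most $TdB^2\le d^{r+1}$, so we may take $\lambda=\bO(\log d)$.

\Cref{lem:compress} now gives budget $k=\Theta(d+z)$, with $k\ge d\ge g$. Since
$\log(t+1)=\bO(\log g)$ and $g^{-1/4}\log^4g$ is bounded, we have
$(E+\lambda)\log(t+1)=\bO(k)$. Hence $Q=2^{\bO(k)}k^{\bO(z)}$, as required.
\end{proof}

\begin{theorem}\label{thm:lb}
\begin{enumerate}
\item Suppose CVC can be solved in time $k^{o(k)}n^{\bO(1)}$. Then, for all fixed
$r\ge2$ and $c>0$, $r$-CSP with $K$ variables and domain size $m\le2^{K^c}$ can
be solved in time $2^{o(K\log m)}$. In particular, the $k\times k$ Clique
Hypothesis is false.
\item Suppose CVC can be solved in time $2^{\bO(k)}n^{\bO(1)}$. Then cliques of
size $g$ in $m$-vertex graphs can be detected in time $f(g)m^{\bO(g/\log g)}$ for
a computable function $f$.
\end{enumerate}
\end{theorem}

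\begin{proof}
For the first part, put $N=K\log m$, so that $N\le K^{c+1}$. Let
\[
 \eta=\min\Bigl\{\frac1{c+1},\frac1{2r+3}\Bigr\}
 \qquad\text{and}\qquad g=\lfloor N^\eta\rfloor .
\]
For large $N$ we have $r\le g\le K$. Partition the variables into $g$ groups of
size at most $2K/g$, and regard each group as one variable over a domain of size
$m'\le2^{2N/g}$. Every original constraint meets at most $r$ groups. We therefore
obtain an equivalent $r$-CSP instance with $g$ variables in time
$(Km')^{\bO(1)}=2^{o(N)}$.

Apply \cref{thm:reduction}. Since $\log g=\Theta(\log N)$ and
$g^{2r+2}\le N^{1-1/(2r+3)}$, the budget satisfies $g\le k=\bO(N/\log N)$, and
the construction takes time $2^{o(N)}$. Also $k\log k=\bO(N)$ and $k$ tends to
infinity with $N$. So the assumed algorithm solves each instance in time
$2^{o(N)}$. The case $r=2$, $m=K$ is $k\times k$ \textsc{Clique}.

For the second part, write the clique problem as a $2$-CSP with $g$ variables
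over the vertex set, and apply \cref{thm:reduction} directly. The total time is
$2^{\bO(k)}k^{\bO(g^6)}m^{\bO(1)}$, where $k=\bO(g\log m/\log g+g^6)$. The claim
follows because $(\log m)^{\bO(g^6)}$ is at most $m$ times a computable function
of $g$.
\end{proof}

\section{The Constant in the Exponent}\label{sec:constant}

We first give the algorithm and then the matching lower bound. The algorithm
reverses the direction of \cref{sec:vectors}: it reduces CVC to \VS\ with $0/1$
entries, which we solve as follows.

\begin{lemma}\label{lem:dp}
A plain instance of \VS\ with $t\ge1$ lists of vectors in $\{0,1\}^d$ can be
solved in time $2^{t+d}(7\sqrt t)^d(t+d)^{\bO(1)}$.
\end{lemma}

\begin{proof}
A \emph{state} is a pair $(J,x)$ with $J\subseteq[t]$, $x\in\mathbb Z^d$, and
$\|x-(|J|/t)b\|_2^2\le td$. From $(J,x)$ we may move to $(J\cup\{i\},x+v)$ for
any $i\notin J$ and $v\in L_i$, provided that this pair is a state. We accept if
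$([t],b)$ is reachable from $(\varnothing,0)$. Any such walk is a solution.

Conversely, let $v^1,\ldots,v^t$ be a solution. The vectors $u^i=v^i-b/t$ lie in
the real cube $\{u:\|u\|_\infty\le1\}$ and sum to zero. We order them greedily.
If those ordered so far sum to $s$, then the others sum to $-s$, so one of the
others satisfies $\langle s,u^i\rangle\le0$. Putting it next gives
$\|s+u^i\|_2^2\le\|s\|_2^2+d$. Every prefix sum thus has squared norm at most
$td$, and this order yields a walk through states.

For fixed $J$, the unit cubes centered at the admissible points $x$ have disjoint
interiors and lie in a ball of radius $\sqrt d(\sqrt t+1/2)$. A ball of radius
$\varrho$ in $\mathbb R^d$ has volume at most $(2\pi e/d)^{d/2}\varrho^d$. So
there are at most $(\sqrt{2\pi e}(\sqrt t+1/2))^d\le(7\sqrt t)^d$ such points.
Each state has at most $t2^d$ moves, and a graph search finishes the proof.
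\end{proof}

The edges inside a solution need some care, since there may be $\Theta(k^2)$ of
them. We handle them one matching at a time.

\begin{theorem}\label{thm:algo}
CVC can be solved in time $2^{\bO(k)}k^{k/2}n^{\bO(1)}$.
\end{theorem}

\begin{proof}
We may assume that $G$ has an edge. Branching on the endpoints of an uncovered
edge produces at most $2^k$ vertex covers of size at most $k$, such that every
vertex cover of size at most $k$ contains one of them. For each of them, say
$U=\{u_0,\ldots,u_{d-1}\}$, we test whether some solution selects all of $U$.
The set $I=V(G)\setminus U$ is independent. Let $j=\min\{k-d,|I|\}$, and define
$b\in\N^U$ by $b_u=\max\{0,\deg(u)-\capacity(u)\}$.

\proofsubparagraph{Construction.}
We identify subsets of $U$ with their incidence vectors. Put each edge
$u_au_{a'}$ of $G[U]$ into the class $M_{(a+a')\bmod d}$. Each of these $d$
classes is a matching. The \emph{matching list} of $M_i$ consists of all sets
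obtained by taking at most one endpoint from each edge of $M_i$.

If $j\ge1$, try each coloring $I\to[j]$ from \cref{prop:hash}. The \emph{color
list} of a color consists of $\varnothing$ and all sets $A\subseteq N(v)$ with
$|A|\le\capacity(v)$, where $v$ ranges over the vertices of that color. If $j=0$,
there are no color lists. We obtain a plain instance with target $b$ and
$t=d+j\le k$ lists.

\begin{claim}
Some solution of CVC selects all of $U$ if and only if one of these instances has
a solution.
\end{claim}

\begin{claimproof}
Take a solution with selected set $S\supseteq U$. For each $u\in U$, mark exactly
$b_u$ of its outgoing edges. Their heads lie in $S$. Since $|S\cap I|\le j$, one
of the colorings is injective on $S\cap I$. From each matching list choose the
tails of the marked edges in that matching. For each $v\in S\cap I$, choose from
the list of its color the tails of the marked edges entering $v$. Choose
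$\varnothing$ from all other lists. Each marked edge is counted once, so the sum
is $b$.

Conversely, take a choice with sum $b$. If $A$ is chosen for $M_i$, orient the
edge of $M_i$ at each $u\in A$ away from $u$. If a nonempty $A$ is chosen for a
color, take a vertex $v$ of that color that put $A$ on the list, and orient the
edges between $A$ and $v$ towards $v$. Different colors give different vertices,
so no edge is oriented twice. Orient every remaining edge towards an endpoint
in $U$.

Each $u\in U$ now has out-degree at least $b_u$, and therefore respects its
capacity. At most $j$ vertices of $I$ have incoming edges, and they respect their
capacities by the definition of the lists. Together with $U$ they form a solution
of size at most $d+j\le k$.
\end{claimproof}

\proofsubparagraph{Running time.}
We construct $2^{\bO(k)}n^{\bO(1)}$ instances, each in time
$2^{\bO(k)}n^{\bO(1)}$. As $d,t\le k$, \cref{lem:dp} solves each of them in time
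$2^{\bO(k)}k^{k/2}$.
\end{proof}

The reduction of \cref{sec:natural} loses a constant factor in the exponent. To
avoid this loss we need very sparse vectors, so that \cref{lem:lines} can use one
plane for all coordinates and support entries close to $\sqrt d$. \textsc{Set
Cover} provides such vectors.

\begin{theorem}\label{thm:tight}
Let $0<\varepsilon<1/2$ and $\delta=\varepsilon/100$. If CVC can be solved in
time $k^{(1/2-\varepsilon)k}n^{\bO(1)}$, then \textsc{Set Cover} with $N$
elements and at most $2^{N^\delta}$ sets can be solved in time
$\bO(2^{(1-\varepsilon)N})$. In particular, the Log-Set Cover Conjecture is then
false.
\end{theorem}

\begin{proof}
Let $(\mathcal F,\kappa)$ be an instance. We may assume that $N$ is large, that
$\mathcal F$ covers $[N]$, and that $\kappa\le N$. Set
\[
 s=\lceil N^{2\delta}\rceil,\qquad t=\lfloor N/s\rfloor+1,\qquad
 \beta=\Bigl\lfloor\Bigl(\frac12-\frac\varepsilon4\Bigr)\log N\Bigr\rfloor,\qquad
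 d=\lceil N/\beta\rceil .
\]
Call $Z\subseteq[N]$ \emph{small} if $|Z|\le2s$, and let $\cost(Z)$ be the least
number of sets of $\mathcal F$ that cover $Z$. There are $N^{\bO(s)}=2^{o(N)}$
small sets. Their costs can be computed in time $2^{o(N)}$ from
$\cost(\varnothing)=0$ and
$\cost(Z)=1+\min\{\cost(Z\setminus F):F\in\mathcal F,\ F\cap Z\ne\varnothing\}$.

\begin{claim}\label{cl:partition}
There is a cover of size at most $\kappa$ if and only if, for some
$\mathcal G\subseteq\mathcal F$ with $|\mathcal G|\le N/s$, the set
$Y=[N]\setminus\bigcup\mathcal G$ can be partitioned into $t$ small, possibly
empty, sets of total cost at most $\kappa-|\mathcal G|$.
\end{claim}

\begin{claimproof}
Such a partition clearly gives a cover. Conversely, let $\mathcal C$ be a cover
of size at most $\kappa$. Starting from $\mathcal G=\varnothing$, repeatedly add
to $\mathcal G$ a set of $\mathcal C$ that covers at least $s$ new elements, for
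as long as one exists. In the end $|\mathcal G|\le N/s$, and each set of
$\mathcal C\setminus\mathcal G$ has fewer than $s$ elements in $Y$.

Assign each element of $Y$ to one such set containing it. This splits $Y$ into at
most $\kappa-|\mathcal G|$ parts, each of cost $1$ and of size below $s$. Merge
the parts one by one into bundles, starting a new bundle whenever the current one
has at least $s$ elements. The bundles are small, there are at most $t$ of them,
and their total cost is at most the number of parts. Add empty sets to obtain
exactly $t$.
\end{claimproof}

\proofsubparagraph{Construction.}
Enumerate $\mathcal G$ and a total cost $j\in[0,\kappa-|\mathcal G|]$. There are
$2^{\bO(N^{1-\delta})}$ possibilities. Split $[N]$ into $d$ blocks of at most
$\beta$ elements, and give the elements of each block distinct values from
$\{2^0,\ldots,2^{\beta-1}\}$. For $Z\subseteq[N]$, let $v(Z)\in\N^d$ record the
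total value of $Z$ in each block. Each of our $t$ lists consists of the pairs
\[
 \bigl(v(Z),\ |Z|+(2st+1)\cost(Z)\bigr)\qquad\text{for all small }Z\subseteq Y,
\]
and the target is $\bigl(v(Y),\ |Y|+(2st+1)j\bigr)$.

\begin{claim}\label{cl:binary}
Small sets $Z_1,\ldots,Z_t\subseteq Y$ solve this instance if and only if they
partition $Y$ and have total cost $j$.
\end{claim}

\begin{claimproof}
A partition of total cost $j$ is clearly a solution. Conversely, take a solution.
Both $\sum_i|Z_i|$ and $|Y|$ are at most $2st$. The checksum therefore gives
$\sum_i|Z_i|=|Y|$ and $\sum_i\cost(Z_i)=j$.

In block $p$, the elements of $Z_1,\ldots,Z_t$, counted with multiplicity, give a
multiset of powers of two with sum $v(Y)_p$. Repeatedly merging two equal powers
turns this multiset into the binary expansion of $v(Y)_p$, which has one term for
each element of $Y$ in the block. Every merge reduces the number of terms. As the
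total number of terms over all blocks is already $|Y|$, no merge takes place.
Hence each element of $Y$ occurs exactly once.
\end{claimproof}

\proofsubparagraph{Budget and running time.}
Every listed vector has at most $\sigma=2s$ nonzero entries, each below
$B=2^\beta\le N^{1/2-\varepsilon/4}\le\sqrt d$. \Cref{lem:lines}, with a single
band of size $z=d$, gives a supporting matrix with
\[
 E=\bO\bigl(N^{1-\varepsilon/4+12\delta}\log^3N\bigr)=\bO(N^{1-\delta})
\]
columns. We also have $t=\bO(N^{1-2\delta})$, and we may take
$\lambda=\bO(\log N)$. Thus \cref{lem:compress} produces $2^{o(N)}$ instances of
size $2^{o(N)}$, with budget
\[
 k=d+\bO(N^{1-\delta})=(1+o(1))\frac{N}{(1/2-\varepsilon/4)\log N}.
\]
By \cref{cl:partition,cl:binary}, solving all these instances, for all
$\mathcal G$ and $j$, decides \textsc{Set Cover}. Since $k\le N$, the assumed
algorithm does so in total time $2^{(\theta+o(1))N}$, where
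\[
 \theta=\frac{1/2-\varepsilon}{1/2-\varepsilon/4}
 =\frac{1-2\varepsilon}{1-\varepsilon/2}<1-\varepsilon .
\]
This proves the theorem.
\end{proof}

\begin{remark}\label{rem:ilp}
Each balanced instance in the proof of \cref{lem:compress} is an integer program
$Ax=b$, $x\ge0$ with a $0/1$ matrix: take one column per listed vector, and add
one row per list requiring that exactly one of its columns be used. This program
has $p=d'+t\le k$ rows. Hence \cref{thm:lb,thm:tight} also hold for the
feasibility of such programs, with $p$ in place of $k$ and the input size in
place of $n$.
\end{remark}

\section{Vertex Integrity}\label{sec:vi}

When the parameter is vertex integrity, \cref{lem:graph} represents large entries
directly, by paths. This lets us weaken the assumption to
$\mathrm{FPT}\ne\mathrm{W}[1]$. As in~\cite{Molter}, the saving in the exponent
must then be effective.

\begin{theorem}\label{thm:vi}
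Let $\iota\colon\N\to\N\setminus\{0\}$ be computable, nondecreasing, and
unbounded. If CVC can be solved in time $\vi^{\vi/\iota(\vi)}n^{\bO(1)}$, then
$\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Multicolored Clique} with classes $V_1,\ldots,V_g$ of size
$m\ge16$, which is W[1]-hard parameterized by $g$. Let
$B=\lfloor\sqrt{\log m}\rfloor$ and
$h=\lceil\log m/\log(B+1)\rceil=\bO(\log m/\log\log m)$. Give the vertices of
each class distinct names $x(u)\in[0,B]^h$, and put
$\widehat x(u)=(x(u),B\mathbf 1-x(u))\in[0,B]^{2h}$.

\proofsubparagraph{Construction.}
We build a plain instance with a block of $2h$ coordinates for each ordered pair
$(i,j)$ of distinct classes. The target is $B\mathbf 1$, and unspecified entries
below are zero.
\begin{itemize}
\item For each $i<j$ there is an edge list. For every edge $uv$ with $u\in V_i$
and $v\in V_j$, it contains the vector with $\widehat x(u)$ in block $(i,j)$ and
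$\widehat x(v)$ in block $(j,i)$.
\item For each $i$ there is a vertex list. For every $u\in V_i$, it contains the
vector with $B\mathbf 1-\widehat x(u)$ in all blocks $(i,j)$, $j\ne i$.
\end{itemize}
Block $(i,j)$ receives exactly two contributions. They sum to $B\mathbf 1$ if and
only if the edge chosen between $V_i$ and $V_j$ contains the vertex chosen in
$V_i$. Solutions therefore correspond to multicolored cliques. Each contribution
has $\ell_1$-norm $Bh$, so the instance is balanced.

\proofsubparagraph{Running time.}
\Cref{lem:graph} gives, in polynomial time, an equivalent instance of CVC with
\[
 \vi\le2g^2h+g^2+2B=\bO(g^2\log m/\log\log m).
\]
Hence $\vi\log\vi\le Cg^3\log m$ for an absolute constant $C$. If
$\iota(\vi)\ge Cg^3$, then $\vi^{\vi/\iota(\vi)}\le m$. Otherwise $\vi$ is
bounded by a computable function of $g$. In both cases the assumed algorithm runs
in FPT time.
\end{proof}

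Taking $B=1$ in this proof gives $k=\bO(g^2\log m)$. So the same argument excludes
time $2^{k/\iota(k)}n^{\bO(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$, in parallel
with the bound for integer programs in~\cite{Molter}.

\section{Conclusion}\label{sec:conclusion}

The $k^{o(k)}$ lower bound for \CVC\ does not need the ETH, and under the Log-Set
Cover Conjecture the optimal dependence on the budget is $k^{(1/2+o(1))k}$.

The main question we leave open is whether $\mathrm{FPT}\ne\mathrm{W}[1]$ already
excludes time $k^{o(k)}n^{\bO(1)}$. A proof along the lines of \cref{thm:vi} would
reduce \textsc{Clique} on $m$ vertices to instances with $k\log k\le f(g)\log m$.
Since CVC has a kernel of size $2^{\bO(k)}$~\cite{GNW}, such a reduction would
replace the input graph by instances of size $m^{o(1)}$ for every fixed $g$. We do
not know how to achieve a compression of this kind.

A second question, raised in~\cite{LV}, concerns vertex cover number and vertex
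integrity. For both, the upper bound there has a nearly quadratic exponent,
whereas the lower bounds have a nearly linear one. Chen, Mao, and Zhang~\cite{CMZb}
recently removed the quadratic exponent for bounded integer programs with a fixed
number of constraints. Can their approach be extended to a growing number of
constraints, and give time $\vi^{\bO(\vi)}n^{\bO(1)}$ for CVC? By \cref{thm:vi},
this would be optimal.

\begin{thebibliography}{99}

\bibitem{ALW} A.~Abboud, K.~Lewi, and R.~Williams. Losing weight by gaining
edges. In \emph{ESA}, 2014.

\bibitem{BKPSW} M.~Bonamy, {\L}.~Kowalik, M.~Pilipczuk, A.~Soca{\l}a, and
M.~Wrochna. Tight lower bounds for the complexity of multicoloring. \emph{ACM
Trans. Comput. Theory}, 11(3), 2019.

\bibitem{CMZb} L.~Chen, Y.~Mao, and G.~Zhang. Bounded integer programming in
almost $N^{2d}$ time. arXiv:2610.25955, 2026.

\bibitem{CMZa} L.~Chen, Y.~Mao, and G.~Zhang. Refuting the Set Cover Conjecture
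via decision sparsification. arXiv:2612.05587, 2026.

\bibitem{Claude} Claude (Anthropic). Preprint announcing a subexponential
algorithm for 3-SAT, October 2026. As reported in~\cite{Molter}.

\bibitem{CDL} M.~Cygan, H.~Dell, D.~Lokshtanov, D.~Marx, J.~Nederlof, Y.~Okamoto,
R.~Paturi, S.~Saurabh, and M.~Wahlstr\"om. On problems as hard as CNF-SAT.
\emph{ACM Trans. Algorithms}, 12(3), 2016.

\bibitem{DLSV} M.~Dom, D.~Lokshtanov, S.~Saurabh, and Y.~Villanger. Capacitated
domination and covering: A parameterized perspective. In \emph{IWPEC}, pages
78--90, 2008.

\bibitem{EW} F.~Eisenbrand and R.~Weismantel. Proximity results and faster
algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans.
Algorithms}, 16(1), 2020.

\bibitem{FVY} A.~Fazeli, A.~Vardy, and E.~Yaakobi. Codes for distributed PIR with
low storage overhead. In \emph{ISIT}, 2015.

\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse
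table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3), 1984.

\bibitem{GNW} J.~Guo, R.~Niedermeier, and S.~Wernicke. Parameterized complexity
of vertex cover variants. \emph{Theory Comput. Syst.}, 41(3):501--520, 2007.

\bibitem{JR} K.~Jansen and L.~Rohwedder. On integer programming, discrepancy, and
convolution. \emph{Math. Oper. Res.}, 48(3):1481--1495, 2023.

\bibitem{KPW} D.~Knop, M.~Pilipczuk, and M.~Wrochna. Tight complexity lower
bounds for integer linear programming with few constraints. \emph{ACM Trans.
Comput. Theory}, 12(3), 2020.

\bibitem{KKN} T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time
algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927,
2026.

\bibitem{KT} R.~Krauthgamer and O.~Trabelsi. The Set Cover Conjecture and
subgraph isomorphism with a tree pattern. In \emph{STACS}, 2019.

\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After
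ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668,
2026.

\bibitem{LV} M.~Lampis and M.~Vasilakis. Parameterized Capacitated Vertex Cover
revisited. arXiv:2604.18746, 2026.

\bibitem{Lin} B.~Lindstr\"om. On a combinatorial problem in number theory.
\emph{Canad. Math. Bull.}, 8(4):477--490, 1965.

\bibitem{LMS} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential
parameterized problems. \emph{SIAM J. Comput.}, 47(3):675--702, 2018.

\bibitem{Molter} H.~Molter. Running-time lower bounds under
$\mathrm{FPT}\ne\mathrm{W}[1]$. arXiv:2611.26080, 2026.

\bibitem{NSS} M.~Naor, L.~J. Schulman, and A.~Srinivasan. Splitters and
near-optimal derandomization. In \emph{FOCS}, 1995.

\bibitem{OpenAI} OpenAI. The Exponential Time Hypothesis is false. Preprint,
October 2026.

\bibitem{RR} S.~B. van Rooij and J.~M.~M. van Rooij. Algorithms and complexity
results for the capacitated vertex cover problem. In \emph{SOFSEM}, pages
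473--489, 2019.

\bibitem{Szeider} S.~Szeider. After ETH: the $k\times k$ Clique Hypothesis.
Preprint, 2026. We use the formulation given in~\cite{Molter}.

\end{thebibliography}

\end{document}
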